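\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Rudin's Problem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{C}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Hom}{\mathrm{H}}
\newcommand{\p}{\varphi}

\begin{document}

\title[Bounded homogeneous bases without cancellation]{Uniformly Bounded
Homogeneous Orthonormal Bases without Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for all $K\geq2$ and $N\geq0$, the homogeneous
polynomials of degree $N$ on the unit sphere of $\cp^K$ have an orthonormal
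basis bounded independently of $N$. This answer to a question of Rudin was
obtained recently by Gon\c{c}alves, Ferreira and Radziwi\l{}\l{} and by Wang,
Zhang and Zhu, in both cases from sharp estimates for quadratic exponential
sums. Our proof needs only binary expansions, Stirling's formula and the
triangle inequality. It gives a basis with real coefficients, bounded by
$44\cdot6^K$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Ball_K$ be the open unit ball of $\cp^K$, and give its boundary
$\Sphere^{2K-1}$ the rotation-invariant probability measure. For $N\geq0$ put
\[
 \Delta_N:=\{j\in\Z_{\geq0}^K: j_1+\cdots+j_K=N\}
 \quad\text{and}\quad
 \Hom_N:=\operatorname{span}_{\cp}\{z^j: j\in\Delta_N\},
\]
where $z^j=z_1^{j_1}\cdots z_K^{j_K}$. We equip $\Hom_N$ with the inner product
of $L^2(\Sphere^{2K-1})$. The Hardy space $H^2(\Ball_K)$ is the orthogonal sum
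of these spaces, so the following question (see \cite{RudinNew,GFR}) asks
whether it has a uniformly bounded orthonormal basis of homogeneous polynomials.

\begin{problem}
Given $K\geq2$, is there a constant $C_K$ such that every $\Hom_N$ has an
orthonormal basis whose elements are bounded by $C_K$ on $\Ball_K$?
\end{problem}

Ryll and Wojtaszczyk \cite{RW} found one unit vector with such a bound in each
$\Hom_N$. Bourgain found complete bases for $K=2$ \cite{Bour1} and for $K=3$
\cite{Bour2}. For general $K$, Shiffman \cite{S} obtained bounded orthonormal
systems filling a positive proportion of the dimension, and Marzo and
Ortega-Cerd\`a \cite{MO} raised the proportion to $1-\varepsilon$. The problem
was solved in October 2026 by Gon\c{c}alves, Ferreira and Radziwi\l{}\l{}
\cite{GFR}. Wang, Zhang and Zhu \cite{WZZ} gave a more direct solution, with
$C_K=\exp(\frac12K\log K+O(K))$. An independent construction of Lewko
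\cite{Lewko} is reported in \cite{GFR}; we have not been able to consult it and
make no comparison with it.

The purpose of this paper is to give an elementary proof, which also improves
the dependence on $K$.

\begin{theorem}\label{thm:onb}
For all $K\geq2$ and $N\geq0$ there is an orthonormal basis
$\{\p_1,\ldots,\p_{\dim\Hom_N}\}$ of $\Hom_N$, consisting of polynomials with
real coefficients, such that
\[
 \|\p_i\|_{L^\infty(\Ball_K)}\leq44\cdot6^K
 \qquad(1\leq i\leq\dim\Hom_N).
\]
\end{theorem}

Let us compare the argument with the earlier ones. Following Bourgain, both
\cite{GFR} and \cite{WZZ} give the monomials quadratic phases and combine them
by means of Fourier matrices. In \cite{GFR}, orthogonality comes from
rearranging $\Delta_N$ into a box, and boundedness from square-root
cancellation over polytopes. In \cite{WZZ}, the simplest proof we know of,
minors of a Fourier matrix replace the rearrangement. What remains there is a
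weighted quadratic exponential sum in $K-1$ variables. It is treated by Weyl
differencing, Poisson summation, a Diophantine counting argument and derivative
estimates for a smooth interpolation of the weights.

The case $K=2$ shows informally why these constructions need cancellation, and
how to avoid it. When $j_1$ and $j_2$ are both of order $N$, the modulus of the
normalized monomial $z^j/\|z^j\|_2$ is a bump in the variable $|z_1|^2$,
centered at $j_1/N$, of height about $N^{1/4}$ and width about $N^{-1/2}$.
Roughly $\sqrt N$ bumps overlap at a typical point. If all the coefficients
have size $N^{-1/2}$, the triangle inequality gives only $N^{1/4}$, and this
whole factor must be recovered from oscillation. Suppose instead that we keep
one exponent in each block of $\sqrt N$ consecutive ones, with a coefficient of
size $N^{-1/4}$. The $L^2$ norm is still about $1$. But the bumps are now
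separated and have height about $1$, so the sum is bounded whatever the signs
are.

The obstacle to building a basis from such sparse sums is that the blocks must
shrink near the boundary of $\Delta_N$, so their sizes are unequal. We deal
with this by cutting each block into pieces whose sizes are powers of two, and
then merging pieces of equal size, as one carries digits in binary addition.
The shapes of the blocks play no role.

Several ingredients are borrowed. The merging step is the recursion behind the
Haar and Walsh matrices, and the matrices it generates are the Haar--Walsh
wavelet packet matrices of Coifman, Meyer and Wickerhauser \cite{CMW}. The use
of Haar matrices to produce bounded orthonormal systems is due to Olevskii
\cite[Chapter~4]{Ol}. Our treatment of dimensions that are not powers of two is
a form of his absorption argument, which also appears in \cite{Bour2,GFR}.
Separated bumps are mixed by unitary matrices in \cite{S,MO}, where the bumps
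peak at points of projective space and the resulting systems are incomplete.
Localized functions are also grouped and mixed in the recent work on real
spherical harmonics \cite{DR,HWZZ}. Finally, we factor the multinomial weights
into Poisson weights as in \cite{GFR,WZZ}.

\subsection{Notations and Definitions}

Put $D:=\#\Delta_N=\dim\Hom_N$ and
\[
 u_j(z):=\Bigl(\frac{N!}{j_1!\cdots j_K!}\Bigr)^{1/2}z^j
 \qquad(j\in\Delta_N).
\]
We quote only two facts. The first is that
\begin{equation}\label{eq:monomials}
 \{\sqrt D\,u_j: j\in\Delta_N\}\ \text{ is an orthonormal basis of }\Hom_N
\end{equation}
(see \cite[Propositions~1.4.8 and~1.4.9]{R}). The second is Stirling's formula
\cite{Rob}, in the form
\begin{equation}\label{eq:stirling}
 \sqrt{2\pi n}\leq \frac{n!\,e^n}{n^n}\leq3\sqrt n\qquad(n\geq1).
\end{equation}

The \emph{weight} of a finite set $B$ of complex functions on a set $X$ is the
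function $w(B)$ on $X$ given by
\[
 w(B)(x):=\sqrt{\#B}\,\max_{f\in B}|f(x)|,
\]
with the convention that an empty maximum is $0$. Inequalities between
functions are meant pointwise. Note that $w(B')\leq w(B)$ whenever
$B'\subseteq B$.

A \emph{rotation} of a finite orthonormal set $F$ is a set obtained by applying
a real orthogonal matrix to the list of elements of $F$. It is orthonormal and
has the same size and span as $F$. Rotating a subset of $F$ and leaving the
rest unchanged gives a rotation of $F$, and so does any finite sequence of such
steps.

\subsection{Outline}

The proof rests on two independent statements. The first says that the blocks
of any partition of an orthonormal set can be fused into a single block, while
the total weight grows by at most an absolute factor.

\begin{theorem}\label{thm:mix}
Let $F=B_1\sqcup\cdots\sqcup B_r$ be a finite nonempty orthonormal set in an
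inner product space of functions on a set $X$. Then $F$ has a rotation $G$ with
\[
 w(G)\leq22\sum_{i=1}^r w(B_i).
\]
\end{theorem}

The second provides a partition of the monomials with small total weight. For
$m\in\Z_{\geq0}^K$ define the \emph{cell}
\[
 J_m:=\bigl\{j\in\Delta_N:\ \lfloor\sqrt{j_s}\rfloor=m_s
 \text{ for }1\leq s\leq K\bigr\}.
\]
The nonempty cells partition $\Delta_N$.

\begin{proposition}\label{prop:cells}
For $K\geq2$, $N\geq1$ and $z\in\Sphere^{2K-1}$ we have
\[
 \sum_{m\in\Z_{\geq0}^K}\sqrt{\#J_m}\,\max_{j\in J_m}|u_j(z)|\leq2\cdot6^K.
\]
\end{proposition}

Section~\ref{sec:reduction} deduces Theorem~\ref{thm:onb} from these two
statements. We prove Theorem~\ref{thm:mix} in Section~\ref{sec:mix} and
Proposition~\ref{prop:cells} in Section~\ref{sec:cells}.

\section{Reduction to weights: Proof of Theorem~\ref{thm:onb} assuming
Theorem~\ref{thm:mix} and Proposition~\ref{prop:cells}}\label{sec:reduction}

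\begin{proof}[Proof of Theorem~\ref{thm:onb}]
For $N=0$ take the constant function $1$. For $N\geq1$, partition the basis
\eqref{eq:monomials} into the blocks $B_m:=\{\sqrt D\,u_j:j\in J_m\}$, and let
$G$ be the rotation given by Theorem~\ref{thm:mix} with $X=\Sphere^{2K-1}$.
Then $G$ is an orthonormal basis of $\Hom_N$ whose elements have real
coefficients. For $\p\in G$ and $z\in\Sphere^{2K-1}$,
Proposition~\ref{prop:cells} gives
\[
 |\p(z)|\leq\frac{w(G)(z)}{\sqrt D}
 \leq22\sum_m\frac{w(B_m)(z)}{\sqrt D}
 =22\sum_m\sqrt{\#J_m}\,\max_{j\in J_m}|u_j(z)|\leq44\cdot6^K.
\]
By homogeneity the same bound holds on $\Ball_K$.
\end{proof}

\section{Merging blocks: Proof of Theorem~\ref{thm:mix}}\label{sec:mix}

Put $c:=\sum_{t\geq0}2^{-t/2}=2+\sqrt2$. We first treat sets whose size is a
power of two. The general case follows by applying this case twice.

\begin{lemma}\label{lem:dyadic}
In the setting of Theorem~\ref{thm:mix}, suppose that $\#F$ is a power of two.
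Then $F$ has a rotation $G$ with $w(G)\leq c\sum_{i=1}^rw(B_i)$.
\end{lemma}

\begin{proof}
\emph{Splitting.} Discard the empty blocks. Using the binary expansion of
$\#B_i$, cut each $B_i$ into pieces whose sizes are distinct powers of two. The
square roots of these sizes add up to at most $c\sqrt{\#B_i}$, so the weights
of the pieces add up to at most $c\,w(B_i)$. From now on the blocks are these
pieces.

\emph{Merging.} Suppose that there is more than one block. A sum of two or more
distinct powers of two is never a power of two, so there are two blocks of the
same size, say $B=\{f_1,\ldots,f_b\}$ and $B'=\{f'_1,\ldots,f'_b\}$. Replace
them by the single block
\[
 B'':=\Bigl\{\frac{f_t+f'_t}{\sqrt2},\ \frac{f_t-f'_t}{\sqrt2}
 \ :\ 1\leq t\leq b\Bigr\}.
\]
This is a rotation of $B\cup B'$, its size $2b$ is again a power of two, and
\[
 w(B'')\leq\sqrt{2b}\cdot\frac{\max_t|f_t|+\max_t|f'_t|}{\sqrt2}=w(B)+w(B').
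\]
Thus the number of blocks drops by one, and their total weight does not
increase at any point of $X$. We repeat this step until a single block $G$
remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Put $d:=\#F$ and $W:=\sum_iw(B_i)$, and let $M$ be the power of two with
$M\leq d<2M$. Choose any $F'\subseteq F$ with $M$ elements.
Lemma~\ref{lem:dyadic}, applied to the blocks $B_i\cap F'$, gives a rotation
$G'$ of $F'$ with
\[
 w(G')\leq cW.
\]
Now choose any $E\subseteq G'$ with $2M-d$ elements. The set
\[
 E\sqcup(B_1\setminus F')\sqcup\cdots\sqcup(B_r\setminus F')
\]
is orthonormal and has $(2M-d)+(d-M)=M$ elements. By Lemma~\ref{lem:dyadic} it
has a rotation $G''$ with
\[
 w(G'')\leq c\,\bigl(w(E)+W\bigr)\leq c(c+1)W.
\]
Then $G:=(G'\setminus E)\cup G''$ is a rotation of $F$. Each $g\in G$ lies in
$G'$ or in $G''$, and both of these sets have $M$ elements. Hence
$\sqrt M\,|g|\leq c(c+1)W$, and since $d<2M$ we conclude that
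\[
 w(G)\leq\sqrt2\,c(c+1)W=(10+8\sqrt2)\,W\leq22\,W.\qedhere
\]
\end{proof}

\begin{remark*}
The construction of $G$ does not depend on $x\in X$, and the estimates use only
that $f\mapsto|f(x)|$ is a seminorm. In Section~\ref{sec:reduction} we may
therefore replace $|f(z)|$ by $\sum_j|a_jz^j|$, where $f=\sum_ja_jz^j$. The two
quantities agree on monomials. It follows that each basis element
$\p=\sum_ja_jz^j$ satisfies the stronger bound $\sum_j|a_jz^j|\leq44\cdot6^K$
on $\Ball_K$.
\end{remark*}

\section{Monomials on a cell: Proof of
Proposition~\ref{prop:cells}}\label{sec:cells}

The choice of cells reflects the classical fact that the square root of a
Poisson variable has fluctuations of bounded size, whatever its mean. We use
this fact in the following form, where $0^0=1$.

\begin{lemma}\label{lem:poisson}
For every integer $n\geq0$ and every real $x\geq0$,
\[
 \bigl(2\lfloor\sqrt n\rfloor+1\bigr)\,e^{-x^2}\frac{x^{2n}}{n!}
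 \leq\frac65\,e^{-(x-\sqrt n)^2}.
\]
\end{lemma}

\begin{proof}
For $n=0$ the left side is $e^{-x^2}$. Let $n\geq1$. Then
$2\lfloor\sqrt n\rfloor+1\leq3\sqrt n\leq\frac65\sqrt{2\pi n}$. By
\eqref{eq:stirling} and the inequality $t\leq e^{t-1}$ with $t=x/\sqrt n$, the
left side is at most
\[
 \frac65\,e^{n-x^2}\Bigl(\frac x{\sqrt n}\Bigr)^{2n}
 \leq\frac65\,e^{n-x^2}e^{2x\sqrt n-2n}
 =\frac65\,e^{-(x-\sqrt n)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
\emph{The size of a cell.} Suppose that $J_m$ is nonempty. Then
$\sum_s(m_s+1)^2>N$, so some index $q$ satisfies $2m_q+1\geq\sqrt{N/K}$. On
$J_m$ the coordinate $j_s$ takes at most $2m_s+1$ values, and $j_q$ is
determined by the other coordinates. Therefore
\begin{equation}\label{eq:count}
 \#J_m\leq\prod_{s\neq q}(2m_s+1)\leq\sqrt{\frac KN}\,\prod_{s=1}^K(2m_s+1).
\end{equation}

\emph{The size of a monomial.} Put $x_s:=\sqrt N\,|z_s|$, so that
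$\sum_sx_s^2=N$. For $j\in J_m$, \eqref{eq:stirling} gives
\begin{equation}\label{eq:factor}
 |u_j(z)|^2=\frac{N!\,e^N}{N^N}\prod_{s=1}^Ke^{-x_s^2}\frac{x_s^{2j_s}}{j_s!}
 \leq3\sqrt N\,\prod_{s=1}^Ke^{-x_s^2}\frac{x_s^{2j_s}}{j_s!}.
\end{equation}
When we multiply \eqref{eq:count} by \eqref{eq:factor} the powers of $N$
disappear, and Lemma~\ref{lem:poisson} yields
\[
 \#J_m\,|u_j(z)|^2
 \leq3\sqrt K\,\Bigl(\frac65\Bigr)^K\prod_{s=1}^Ke^{-(x_s-\sqrt{j_s})^2}.
\]
Let $\delta(x,n)$ denote the distance from $x$ to the interval $[n,n+1]$. We
have $|x_s-\sqrt{j_s}|\geq\delta(x_s,m_s)$ and
$3\sqrt K\leq4(1+K/5)\leq4(6/5)^K$. Taking square roots, we obtain
\begin{equation}\label{eq:cell}
 \sqrt{\#J_m}\,\max_{j\in J_m}|u_j(z)|
 \leq2\,\Bigl(\frac65\Bigr)^K\prod_{s=1}^Ke^{-\delta(x_s,m_s)^2/2}.
\end{equation}
This holds trivially for empty cells as well.

\emph{The sum over cells.} For an integer $n\neq\lfloor x\rfloor$ we have
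$\delta(x,n)\geq|n-\lfloor x\rfloor|-1\geq0$. Since $t^2\geq3t-2$ for every
integer $t$, it follows that
\[
 \sum_{n\in\Z}e^{-\delta(x,n)^2/2}
 \leq3+2\sum_{t\geq1}e^{-t^2/2}
 \leq3+\frac{2e^{-1/2}}{1-e^{-3/2}}<5
\]
for all real $x$. The sum of \eqref{eq:cell} over $m\in\Z_{\geq0}^K$ is
therefore at most $2\,(6/5)^K\,5^K=2\cdot6^K$.
\end{proof}

\section*{Use of generative AI}
The proof and the text of this paper were produced by an AI system. The
argument has not been checked in a proof assistant.

\begin{thebibliography}{99}

\bibitem{Bour1}
J.~Bourgain, \emph{Applications of the spaces of homogeneous polynomials to
some problems on the ball algebra}, Proc. Amer. Math. Soc. \textbf{93} (1985),
277--283.

\bibitem{Bour2}
J.~Bourgain, \emph{On uniformly bounded bases in spaces of holomorphic
functions}, Amer. J. Math. \textbf{138} (2016), 571--584.

\bibitem{CMW}
R.~R.~Coifman, Y.~Meyer and M.~V.~Wickerhauser, \emph{Wavelet analysis and
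signal processing}, in: Wavelets and Their Applications, Jones and Bartlett,
Boston, 1992, 153--178.

\bibitem{DR}
F.~Dai and J.~Ran, \emph{Uniformly bounded real orthonormal bases of spherical
harmonics and spherical polynomials}, preprint (2026), arXiv:2612.12442.

\bibitem{GFR}
F.~Gon\c{c}alves, J.~P.~Ferreira and M.~Radziwi\l{}\l{}, \emph{Uniformly
bounded orthonormal bases of homogeneous polynomials on the complex sphere},
preprint (2026), arXiv:2610.14160.

\bibitem{HWZZ}
M.~He, P.~Wang, F.~Zhang and Z.~Zhu, \emph{Uniformly bounded real spherical
harmonic bases in dimensions three and higher}, preprint (2026),
arXiv:2611.41316.

\bibitem{Lewko}
M.~Lewko, Palomar registry entry PALOMAR-2026-10-09-000004 (2026), as cited in
\cite{GFR}.

\bibitem{MO}
J.~Marzo and J.~Ortega-Cerd\`a, \emph{Uniformly bounded orthonormal polynomials
on the sphere}, Bull. Lond. Math. Soc. \textbf{47} (2015), 883--891.

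\bibitem{Ol}
A.~M.~Olevskii, \emph{Fourier Series with Respect to General Orthogonal
Systems}, Springer, 1975.

\bibitem{Rob}
H.~Robbins, \emph{A remark on Stirling's formula}, Amer. Math. Monthly
\textbf{62} (1955), 26--29.

\bibitem{R}
W.~Rudin, \emph{Function Theory in the Unit Ball of $\cp^n$}, Springer, 1980.

\bibitem{RudinNew}
W.~Rudin, \emph{New Constructions of Functions Holomorphic in the Unit Ball of
$\cp^n$}, CBMS Regional Conference Series in Mathematics \textbf{63}, Amer.
Math. Soc., 1986.

\bibitem{RW}
J.~Ryll and P.~Wojtaszczyk, \emph{On homogeneous polynomials on a complex
ball}, Trans. Amer. Math. Soc. \textbf{276} (1983), 107--116.

\bibitem{S}
B.~Shiffman, \emph{Uniformly bounded orthonormal sections of positive line
bundles on complex manifolds}, Contemp. Math. \textbf{644} (2015), 227--240.

\bibitem{WZZ}
P.~Wang, F.~Zhang and Z.~Zhu, \emph{Rudin's problem on uniformly bounded
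homogeneous orthonormal bases}, preprint (2026), arXiv:2610.29946.

\end{thebibliography}

\end{document}
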